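\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

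\title[Isoperimetry and spectral gap in Schatten balls]{Asymptotics of the isoperimetric profile and the spectral gap in Schatten balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the isoperimetric problem, to first order as $n\to\infty$, in the unit ball of every unitarily invariant norm on real, complex or quaternionic $n\times n$ matrices, in the set of quantum states, and in the self-adjoint $p$-Schatten balls with $1<p<\infty$. The isoperimetric profile is the Gaussian profile times the square root of the spectral gap, and the gap is given by a one-dimensional free Poincar\'e inequality. This yields the exact limit of the Kannan--Lov\'asz--Simonovits ratio of these bodies: it is $1.1414\ldots$ for the operator norm and $1.7903\ldots$ for quantum states. We construct asymptotically optimal cuts. In the $p$-Schatten ball they beat all hyperplanes unless $p=2$.
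\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be $\R$, $\C$ or $\mathbb H$, and put $\beta=\dim_\R\F$. Matrices over $\F$ carry the scalar product $\langle S,T\rangle=\operatorname{Re}\tr(S^*T)$, with norm $|\cdot|$. The letter $E$ stands for one of two spaces, indexed by a parameter $a$:
\begin{itemize}
\item[$a=1$:] the self-adjoint $n\times n$ matrices of trace zero, with the action $T\mapsto UTU^*$ of $U_n(\F)$;
\item[$a=2$:] the whole of $\mathcal M_n(\F)$, with the action $T\mapsto U_1TU_2^*$ of $U_n(\F)^2$.
\end{itemize}
We set $d=\dim_\R E$, $N=an$ and $\kappa=\beta N/2$, so that $\kappa\sim d/n$. A probability $\PP$ on $E$ is \emph{admissible} if it has an invariant log-concave density. The main examples are the uniform measures on unit balls of unitarily invariant norms, such as the Schatten balls $B(S_p^n)$. After a translation, the uniform measure on the set of quantum states $\mathcal D_n=\{T\ge0:\tr T=1\}$ is another. The action is irreducible, so an admissible measure is centered and has covariance $\sigma(\PP)^2\,\mathrm{Id}$.

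The perimeter of a Borel set $A$ is $\PP^+(A)=\liminf_{\eps\to0}\PP(A_\eps\setminus A)/\eps$, where $A_\eps$ is the $\eps$-neighborhood of $A$. Our aim is to find equivalents, as $n\to\infty$, of the isoperimetric profile and of the spectral gap,
\[
I_\PP(v)=\inf\{\PP^+(A):\PP(A)=v\},\qquad
\lambda_1(\PP)=\inf_g\frac{\E|\nabla g|^2}{\Var g}.
\]
We write $\Phi$ for the standard normal distribution function and $I_\gamma=\Phi'\circ\Phi^{-1}$ for the Gaussian profile.

\subsection{Relevant results in asymptotic geometric analysis.}

Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that hyperplanes solve the isoperimetric problem in any convex body up to a universal factor. In our setting this amounts to a bound on the \emph{KLS ratio} $1/(\sigma^2\lambda_1)$, which is at least $1$. Schatten balls have long been a test case. Dadoun, Fradelizi, Gu\'edon and Zitt \cite{DFGZ} found the asymptotic variance of $|T|^2$ in the self-adjoint balls with $p>3$, and so verified the conjectured Poincar\'e inequality for that function. Dworaczek Guera, Memin and Pain \cite{DMP} reached $p\ge2$ and the functions $(\tr T^r)^q$ with $r$ even.

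The general conjectures have since been settled. Klartag and Lehec proved the slicing and variance conjectures \cite{KL1,KL2}; see \cite{CK} for the sharp form of the latter. The KLS conjecture was proved by Bizeul, Klartag and Lehec \cite{BKL} and by Song and Zhang \cite{SZ}; see also \cite{BK}. Diez \cite{Diez} obtained an analogue in free probability. These theorems determine $\lambda_1$, and $I_\PP(v)$ for fixed $v$, up to constant factors. They leave open the actual values, the shape of a best cut, and whether hyperplanes are asymptotically optimal. We answer these questions for matrix bodies.

\subsection{Results.}

The first result needs no assumption besides invariance and convexity.

\begin{theorem}[The profile is Gaussian]\label{thm:profile}
For every sequence $(\PP_n)$ of admissible measures,
\[
\sup_{0\le v\le1}\left|\frac{I_{\PP_n}(v)}{\sqrt{\lambda_1(\PP_n)}}-I_\gamma(v)\right|\xrightarrow[n\to\infty]{}0.
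\]
\end{theorem}

This fails for general convex bodies. In the unit cube, $I_\PP(1/2)/\sqrt{\lambda_1}=1/\pi<I_\gamma(1/2)$ in every dimension.

To describe the gap, let $\widehat T=T$ if $a=1$ and $\widehat T=\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$ if $a=2$. Let $L_T$ be the empirical distribution of the $N$ eigenvalues of $\widehat T$. For a compactly supported probability $\mu$ on $\R$ without atoms, define
\[
\cE_\mu(f)=\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2\mu(dx)\mu(dy),\quad
\lambda(\mu)=\inf_{f}\frac{\cE_\mu(f)}{\Var_\mu f},\quad
R(\mu)=\frac1{\lambda(\mu)\Var\mu},
\]
the infimum being over Lipschitz functions. Thus $1/\lambda(\mu)$ is the best constant in the free Poincar\'e inequality of Voiculescu and Biane \cite{Biane}. We denote by $f(T)$ the matrix obtained by applying $f$ to the eigenvalues of $T$ if $a=1$, and to its singular values if $a=2$ and $f$ is odd.

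\begin{theorem}[Spectral gap and optimal cuts]\label{thm:gap}
Let $(\PP_n)$ be admissible. Assume that $L_T$ converges weakly in probability to a deterministic law $\mu$ which is not a point mass. Then $\mu$ has no atoms, its support is a compact interval, and the following hold.
\begin{enumerate}
\item $\lambda_1(\PP_n)\sim\kappa\lambda(\mu)$, and the KLS ratio of $\PP_n$ tends to $R(\mu)$.
\item There are nondecreasing Lipschitz functions $f_n$, odd if $a=2$, with the following property. For all unit vectors $A_n\in E$, the function $\varphi_n(T)=\sqrt\kappa\,\langle A_n,f_n(T)\rangle$ converges in law to $\mathcal N(0,1)$, and
\[
\int_\R\left|\frac{\PP_n^+\{\varphi_n>t\}}{\sqrt{\lambda_1(\PP_n)}}-\Phi'(t)\right|dt\longrightarrow0 .
\]
\item If $H_n$ are half-spaces of measure $v\in(0,1)$, then $\PP_n^+(H_n)/I_{\PP_n}(v)\to\sqrt{R(\mu)}$. This limit is $1$ if and only if $\mu$ is a semicircle law.
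\end{enumerate}
\end{theorem}

The assumption on $L_T$ is harmless: after rescaling, it always holds along a subsequence (Corollary~\ref{cor:rigid}). In (ii), $(f_n)$ is a minimizing sequence for $\lambda(\mu)$.

Let $\mu_\infty$ be the arcsine law on $[-1,1]$. For $p<\infty$ let $\mu_p$ be the Ullman law, that is, the law of the product of two independent variables with laws $\mu_\infty$ and $\mathrm{Beta}(p,1)$. We write $J_\nu$ for the Bessel function.

\begin{corollary}[Exact KLS ratios]\label{cor:values}
Let $\F$ be any of the three fields.
\begin{enumerate}
\item For $1\le p\le\infty$, the KLS ratio of $B(S_p^n)\subset\mathcal M_n(\F)$ tends to $R(\mu_p)$. We have $R(\mu_p)>1$ unless $p=2$, and $R(\mu_1)>6/5$.
\item $R(\mu_\infty)=1/(4z)=1.1414\ldots$, where $z$ is the least positive root of
\[
(1-4z)J_{-z}(z)=4zJ_{1-z}(z).
\]
The spectral gap of the operator norm ball is equivalent to $8z\beta n$.
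\item The KLS ratio of $\mathcal D_n$ tends to $2/z=1.7903\ldots$, where $z$ is the least positive root of
\[
J_{-z}(z)+J_{1-z}(z)=0.
\]
The spectral gap of $\mathcal D_n$ is equivalent to $z\beta n^3/4$.
\end{enumerate}
\end{corollary}

For instance, every hyperplane bisecting $\mathcal D_n$ has asymptotically $1.338\ldots$ times the area of an optimal bisecting surface.

When $a=1$, the trace condition cannot be dropped from Theorem~\ref{thm:profile}, because the trace could be given an arbitrary log-concave law. We can drop it for the bodies studied in \cite{DFGZ,DMP}. For $1<p<\infty$, put
\[
V_p(x)=2\gamma_p|x|^p,\qquad \gamma_p=\frac{\Gamma(\frac p2)\Gamma(\frac12)}{2\Gamma(\frac{p+1}2)},\qquad
\lambda_p'=\inf_{g\text{ Lipschitz}}\frac{\cE_{\mu_p}(g)+\int V_p''g^2\,d\mu_p}{\int g^2\,d\mu_p}>0.
\]
The constant $\lambda_p'$ accounts for functions of the eigenvalues alone; compare the other free Poincar\'e inequality, due to Ledoux and Popescu \cite{LP}.

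\begin{theorem}[Self-adjoint Schatten balls]\label{thm:sa}
Let $1<p<\infty$. In the space of all self-adjoint $n\times n$ matrices, of dimension $d$, let $\PP_n$ be uniform on the $p$-Schatten ball of radius $(d/(p\beta n\gamma_p))^{1/p}$. Then
\[
\lambda_1(\PP_n)\sim\frac{\beta n}2\min\{\lambda(\mu_p),\lambda_p'\},
\]
and the conclusion of Theorem~\ref{thm:profile} holds.
\end{theorem}

Our results are of first order and concern fixed volumes. We do not classify all near-optimal sets, and we do not determine the largest possible value of $R(\mu)$.

\subsection{Strategy of proof.}

The difficulty lies in the lower bounds, where arbitrary functions of both eigenvalues and eigenvectors must be handled.

The ordered eigenvalues have a log-concave law, a fact exploited in \cite{CL}. By contracting blocks of consecutive eigenvalues, we show that the spectrum has no outliers and that its limit $\mu$ is regular at all scales. The Hessian of the logarithmic repulsion is then a discretization of $\cE_\mu$. This makes the law of the eigenvalues uniformly log-concave, with the right constant.

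The eigenvectors live on a flag manifold, whose Laplacian acts on spectral projections through the same discretization of $\cE_\mu$. This is the one-particle case of the eigenvector moment flow of Bourgade and Yau \cite{BY}. We group the eigenvalues into boundedly many blocks. We then show that every bounded function of bounded energy on the resulting partial flag manifold can be replaced by a function of a Gaussian vector, with asymptotically the same law and a sharp bound on the energy. Comparisons of this kind on the classical groups themselves appear in \cite{EKLM}. Closest to ours is the transfer of moments and products through traceless tensors by Cacciatori, Shioya, Ursino and Yokota \cite{CSUY}. We prove the version that we need from scratch.

Finally, Gaussian isoperimetry applies to the eigenvalues together with the Gaussian vector. The heat flow inequalities of Bakry and Ledoux \cite{BL} convert perimeter into energy without loss, as in the Modica--Mortola approximation.

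\subsection{Organization of the paper.}

Section~\ref{sec:reduction} sets up polar coordinates and recalls two facts on classical groups. Section~\ref{sec:moment} contains the bounds on blocks of eigenvalues. The three theorems are proved in Section~\ref{sec:asymptotics}. The one-dimensional analysis of $\lambda(\mu)$, including Corollary~\ref{cor:values}, is left to Section~\ref{sec:properties}.

\section{Reduction to eigenvalues and eigenvectors}\label{sec:reduction}

Let $G$ be the identity component of $U_n(\F)^a$. We view it as a group of block-diagonal $N\times N$ matrices, acting on $\widehat T$ by conjugation, and give its Lie algebra $\mathfrak g$ the norm $|\cdot|$. We identify $x\in\R^n$ with a diagonal matrix and put $\mathfrak a=E\cap\R^n$. The eigenvalues of $\widehat x$ are listed as
\[
y=(x_1,\dots,x_n)\quad(a=1),\qquad y=(x_1,\dots,x_n,-x_n,\dots,-x_1)\quad(a=2).
\]
When $a=2$, the indices $i$ and $N+1-i$ are called \emph{opposite}.

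The positive roots $\alpha$, their multiplicities $m_\alpha$, and orthonormal bases of the root spaces $\mathfrak g_\alpha$ are as follows. Here $i<j$, $e$ runs over the standard basis of $\F$, and $X_{ij}^e=eE_{ij}-\bar eE_{ji}$.
\[
\begin{array}{c|c|c|c}
a&\alpha(x)&m_\alpha&\text{basis of }\mathfrak g_\alpha\\\hline
1&x_i-x_j&\beta&X_{ij}^e/\sqrt2\\
2&x_i\mp x_j&\beta&(X_{ij}^e,\pm X_{ij}^e)/2\\
2&2x_i\ \ (\F\ne\R)&\beta-1&(eE_{ii},-eE_{ii})/\sqrt2,\ \ e\ne1
\end{array}
\]
The orthogonal complement $\mathfrak g_0$ of the root spaces annihilates $\mathfrak a$. The chamber $\mathcal C\subset\mathfrak a$ is the set where all these roots are positive. On $\mathcal C$ the list $y$ is decreasing, except that $x_n$ may have either sign when $a=2$ and $\F=\R$.

Elements of $\mathfrak g$ act on functions on $G$ as left-invariant vector fields. We write $\nabla_\alpha$ and $\Delta_\alpha$ for the gradient and Laplacian along $\mathfrak g_\alpha$, and $\Omega\ge0$ for the Casimir operator. For $u\in G$, let $P_i(u)$ be the spectral projection of $\widehat{u\cdot x}$ attached to $y_i$. It does not depend on $x$.

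\begin{lemma}[Polar coordinates]\label{lem:polar}
Let $\PP$ be admissible, with density $e^{-V}$. Then $\PP$ is the law of $u\cdot x$, where $u$ is Haar distributed and $x$ is independent of $u$, with density proportional to
\begin{equation}\label{eq:weyl}
e^{-V(x)}\prod_\alpha\alpha(x)^{m_\alpha},\qquad x\in\mathcal C.
\end{equation}
In these coordinates,
\begin{equation}\label{eq:grad}
|\nabla g|^2=|\nabla_xg|^2+a\sum_\alpha\frac{|\nabla_\alpha g|^2}{\alpha(x)^2}.
\end{equation}
Given weights $c_\alpha$, write $c_{ij}=c_\alpha$ when $\alpha=\pm(y_i-y_j)$. Then
\begin{equation}\label{eq:flow}
-a\sum_\alpha c_\alpha\Delta_\alpha P_i=\sum_{j\ne i}\beta_{ij}c_{ij}(P_i-P_j),
\end{equation}
where $\beta_{ij}=2(\beta-1)$ for opposite indices and $\beta_{ij}=\beta$ otherwise.
\end{lemma}

\begin{proof}
As $X$ runs over the bases above, the vectors $X\cdot x$ are orthogonal to each other and to $\mathfrak a$, and have length $|\alpha(x)|/\sqrt a$. This gives \eqref{eq:grad} and Weyl's formula \eqref{eq:weyl}; see \cite[Section~4.1]{AGZ}. A basis vector $X$ attached to $y_i-y_j$ rotates the $i$th eigenline towards the $j$th at some angular speed $s$, so $X^2P_i=2s^2(P_j-P_i)$. Here $s^2=1/2$ for opposite indices and $s^2=1/(2a)$ otherwise. Summing gives \eqref{eq:flow}.
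\end{proof}

\begin{lemma}[Small Casimir eigenvalues]\label{lem:casimir}
Let $m\ge3$. On a nontrivial irreducible representation of $SO(m)$, $U(m)$ or $Sp(m)$, the Casimir eigenvalue is at least $m/4$. If it is at most $Km$, the representation occurs in $(\F^m\otimes_\R\C)^{\otimes r}$ for some $r\le4K$, up to a factor $\det^z$ in the case of $U(m)$.
\end{lemma}

\begin{proof}
Let $(k_i)$ be the highest weight. For $SO(m)$ and $Sp(m)$, the eigenvalues are respectively
\[
\frac12\sum_{i\le m/2}|k_i|(|k_i|+m-2i)\quad\text{and}\quad\sum_{i\le m}k_i(k_i+2m+2-2i).
\]
By Chebyshev's sum inequality, both are at least $mr/4$ with $r=\sum|k_i|$. For $U(m)$ the eigenvalue is $\sum k_i^2+\sum_{i<j}|k_i-k_j|$. It is at least $mr/2$ with $r=\sum|k_i-z|$, where $z$ is an integer median of the $k_i$, and it equals $mz^2$ if $r=0$. In each case the representation occurs in the $r$th tensor power, twisted by $\det^z$ for $U(m)$ \cite{GW}.
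\end{proof}

We also need the first fundamental theorem of invariant theory \cite[Chapter~5]{GW}. Let $H$ be a product of groups as in Lemma~\ref{lem:casimir}, all with $m\asymp n$. Let the real Euclidean space $\cV$ be a sum of boundedly many standard representations of the factors. Identify $\cV\otimes\cV$ with $\operatorname{End}\cV$, and fix an orthogonal basis of the commutant of $H$ consisting of partial isometries. A \emph{diagram} in $\cV^{\otimes2r}$ is obtained by pairing the $2r$ slots and placing a basis element on each pair. For fixed $r$ and large $n$, the theorem says that the diagrams span the $H$-invariant tensors of order $2r$, and that there are none of order $2r+1$.

A diagram has norm $\asymp n^{r/2}$. Two distinct diagrams with the same pairing are orthogonal. If the pairings differ, their scalar product is a product of at most $r-1$ traces, hence is $O(n^{r-1})$. So the normalized diagrams have Gram matrix $\mathrm{Id}+O(1/n)$.

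\section{Moment bounds}\label{sec:moment}

In the next theorem $y_1\ge\dots\ge y_N$ are the sorted eigenvalues of $\widehat T$. For a set $B$ of indices, $D(B)$ is the diameter of $\{y_i:i\in B\}$.

\begin{theorem}[Blocks of eigenvalues]\label{thm:block}
There is an absolute constant $C$ such that, for every admissible measure and every interval $B\subset\{1,\dots,N\}$ with $|B|\ge2$,
\[
\E\,S(B)\le C|B|,\qquad\text{where}\quad S(B)=\sum_{j=1}^N\frac{D(B)^2}{D(B\cup\{j\})^2}.
\]
\end{theorem}

\begin{proof}
The vector $x=(y_1,\dots,y_n)$ has a density $\rho(x)=W(x)\prod_{i<j}(x_i-x_j)^\beta$ on decreasing sequences, where $W$ is log-concave and symmetric in the coordinates.

\smallskip\noindent 1) Let $B\subset\{1,\dots,n\}$ have $L$ elements. Let $x_B$ be the mean of the $x_i$ over $B$, and put
\[
v_B=\sum_{i\in B}(x_i-x_B)^2,\qquad t_B=\sum_{j\le n,\ j\notin B}D(B\cup\{j\})^{-2}.
\]
Define $x'$ by $x_i'=(x_i+x_B)/2$ on $B$ and $x_i'=x_i$ elsewhere. This linear map preserves the ordering and has Jacobian $2^{1-L}$. As $x'$ is an average of permutations of $x$, we have $W(x')\ge W(x)$. For $j\notin B$, the second derivative of $\log|\cdot-x_j|$ is at most $-D(B\cup\{j\})^{-2}$ on the convex hull of the block. Hence
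\[
\sum_{i\in B}\log|x_i'-x_j|\ge\sum_{i\in B}\log|x_i-x_j|+\frac{v_B}{8D(B\cup\{j\})^2}.
\]
It follows that
\[
1\ge2^{1-L}\,\E\frac{\rho(x')}{\rho(x)}\ge2^{1-L-\beta L(L-1)/2}\,\E\,e^{\beta t_Bv_B/8}.
\]
By Jensen's inequality, $\E\,t_Bv_B\le CL^2$.

\smallskip\noindent 2) Choose intervals $B=B_0\supset B_1\supset\cdots$ shrinking to one endpoint of $B$, with $|B_{k+1}|=\lceil|B_k|/2\rceil$. We have $t_{B_k}\ge t_B$ and $(x_{B_k}-x_{B_{k+1}})^2\le2v_{B_k}/|B_k|$. By Step~1, the $L^2$ norm of $\sqrt{t_B}\,(x_{B_k}-x_{B_{k+1}})$ is at most $C|B_k|^{1/2}$. Summing over $k$ for both endpoints gives
\begin{equation}\label{eq:chain}
\E\,t_BD(B)^2\le CL.
\end{equation}
This settles the case $a=1$. For $a=2$ it settles the intervals contained in either half of $\{1,\dots,N\}$. Indeed, if $B\subset\{1,\dots,n\}$, the term of $S(B)$ attached to $-x_j$ is at most the term attached to $x_j$.

\smallskip\noindent 3) Let $a=2$ and $B=\{n-L+1,\dots,n\}$. Now let $x'$ be obtained by halving the coordinates in $B$. The function $V$ is convex and even in each coordinate, so $V(x')\le V(x)$. For $i\in B$ and $j\le n-L$ we have $(x_j^2-x_i^2/4)/(x_j^2-x_i^2)\ge\exp(3x_i^2/4x_j^2)$. The remaining factors of \eqref{eq:weyl} and the Jacobian lose at most $2^{CL^2}$. As in Step~1,
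\[
\E\sum_{i\in B}x_i^2\sum_{j\le n-L}x_j^{-2}\le CL^2,\qquad\text{hence}\qquad\E\,x_n^2\sum_{j\le n-L}x_j^{-2}\le CL.
\]
Since $\max_Bx_i=x_n+D(B)$ and $x_j\ge D(B\cup\{j\})$, this and \eqref{eq:chain} prove the theorem for the union of $B$ and its opposite. Finally, $S$ increases with the interval, and an interval meeting both halves lies in a symmetric interval at most twice as long.
\end{proof}

\begin{corollary}[Rigidity of the spectrum]\label{cor:rigid}
Let $(\PP_n)$ be admissible, scaled so that $\E\|T\|_{\rm op}=1$. Along a subsequence, there are $\delta_n\to0$ and a continuous, nonincreasing, nonconstant function $q$ on $[0,1]$ such that the convex set
\[
\cG_n=\{x\in\mathcal C:\ |y_i-q(i/N)|\le\delta_n\text{ for all }i\}
\]
has probability tending to $1$. Let $\mu$ be the image of Lebesgue measure by $q$, and let $\Sigma=q([0,1])$. Then $\kappa\sigma(\PP_n)^2\to\Var\mu$, and every closed interval $J\subset\Sigma$ of positive length satisfies
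\begin{equation}\label{eq:regular}
\int\Big(\frac{|J|}{|J|+\dist(y,J)}\Big)^2\mu(dy)\le C\mu(J).
\end{equation}
\end{corollary}

\begin{proof}
Condition $x$ on the convex event $\|x\|_\infty\le\log n$, whose probability tends to $1$. On this event, the Hessian of $-\sum m_\alpha\log\alpha$ satisfies
\[
\sum_\alpha m_\alpha\frac{\alpha(v)^2}{\alpha(x)^2}\ge\frac{cn}{\log^2n}|v|^2,\qquad v\in\mathfrak a.
\]
Let $z^{(n)}$ be the conditional mean. Gaussian concentration and a union bound give $\|x-z^{(n)}\|_\infty\le n^{-1/4}$ with probability tending to $1$. By Borell's lemma all moments of $\|T\|_{\rm op}$ are bounded, so $\|z^{(n)}\|_\infty\to1$.

Theorem~\ref{thm:block} now shows that any $\eps N$ consecutive eigenvalues of $\widehat{z^{(n)}}$ have diameter at most $C\sqrt\eps+o(1)$. The Arzel\`a--Ascoli argument produces $q$. It is not constant, since $\int q=0$ and $\max|q|=1$. The limit of $\kappa\sigma^2=\kappa\,\E|T|^2/d$ follows by uniform integrability. For \eqref{eq:regular}, take $B=\{i:q(i/N)\in J\}$. Then $|B|/N\to\mu(J)$, and $S(B)/N$ converges in probability to the left-hand side.
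\end{proof}

Under the assumption of Theorem~\ref{thm:gap}, the scale $\E\|T\|_{\rm op}$ must have a positive finite limit along any such subsequence. The conclusions of the corollary then hold for the whole sequence without rescaling, and $q$ is the decreasing quantile function of $\mu$.

\section{Asymptotics}\label{sec:asymptotics}

Theorem~\ref{thm:profile} is invariant under scaling, and it suffices to prove it along a subsequence of any given sequence. We therefore assume the conclusions of Corollary~\ref{cor:rigid}. Put $\lambda=\lambda(\mu)$, and note that $2|\Sigma|^{-2}\le\lambda\le1/\Var\mu$.

For odd $\ell\ge3$, cut $\Sigma$ from right to left into intervals $\Sigma_1,\dots,\Sigma_\ell$ of length $h=|\Sigma|/\ell$. Set
\[
w_b=\mu(\Sigma_b),\qquad c_{bb'}=\frac1{(|b-b'|+1)^2h^2},\qquad\eta_\ell=\frac{h^2}{\min_bw_b}.
\]
For a step function $f$ with value $f_b$ on $\Sigma_b$, let $\cE_\ell(f)=\sum_{b,b'}w_bw_{b'}c_{bb'}(f_b-f_{b'})^2$, and put $\lambda_\ell=\min\cE_\ell(f)/\Var_\mu f$. Lemma~\ref{lem:discrete} deduces from \eqref{eq:regular} that $\mu$ has no atoms and that
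\begin{equation}\label{eq:discrete}
\eta_\ell\to0,\qquad\lambda_\ell\to\lambda\qquad(\ell\to\infty).
\end{equation}

\subsection{Gaussian approximation on flag manifolds}\label{sec:flag}

In this subsection $\ell$ is fixed and $n\to\infty$. Constants may depend on $\mu$, on $\ell$ and on the degrees of the polynomials involved.

Split $\{1,\dots,N\}$ into consecutive blocks $B_1,\dots,B_\ell$ with $|B_b|/N\to w_b$, symmetrically if $a=2$. On $\cG_n$,
\begin{equation}\label{eq:conduct}
(y_i-y_j)^{-2}\ge(1-o(1))\,c_{bb'}\qquad(i\in B_b,\ j\in B_{b'}).
\end{equation}
Let $Q_b(u)=\sum_{i\in B_b}P_i(u)$, and let $M\subset G$ be the identity component of the stabilizer of all the $Q_b(1)$. If $a=1$, $M$ has one classical factor for each block. If $a=2$, it has one diagonally embedded factor for each pair of opposite blocks, and two factors for the central block. Its Lie algebra is spanned by $\mathfrak g_0$ and the root spaces of the $y_i-y_j$ with $i,j$ in the same block.

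For a root joining distinct blocks $B_b$ and $B_{b'}$, put $c_\alpha=c_{bb'}$. Summing over these roots, define
\[
\cL=-\frac a\kappa\sum c_\alpha\Delta_\alpha,\qquad\cL_0=-\frac a{2\kappa}\sum\Delta_\alpha.
\]
The sum of the root spaces joining two given blocks is invariant under $M$. So both operators commute with right translations by $M$ and act on $L^2(G/M)$. On that space $\cL_0=\Omega/(\beta n)$, so $\cL_0$ commutes with $\cL$. Moreover $\cL_0\le C\cL$.

By \eqref{eq:flow}, $\cL$ acts on the coefficients of $\sum f_bQ_b$ by an operator which is symmetric for the weights $|B_b|/N$ and kills constants. Its quadratic form tends to $\cE_\ell$. Let $f^1,\dots,f^{\ell-1}$ be orthonormal eigenvectors of mean zero, each even or odd if $a=2$. Put
\[
Y_s=\sqrt n\sum_bf_b^sQ_b.
\]
Then $\|Y_s\|_{\rm op}=O(\sqrt n)$ and
\[
\cL Y_s=\theta_sY_s\quad\text{with }\theta_s\ge\lambda_\ell-o(1),\qquad\cL_0Y_s=(1+O(1/n))Y_s.
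\]
In particular $\E Y_s=0$.

Let $\cV$ be $\F^N$ viewed as a real space. We regard $Y=(Y_s)$ as a random vector in $\cW=(\cV\otimes\cV)^{\ell-1}$. The commutant $\cA$ of $G$ in $\operatorname{End}\cV$ is generated by right multiplication by scalars and, if $a=2$, by $\operatorname{diag}(\mathrm{Id},-\mathrm{Id})$. Conjugation by the latter exchanges opposite projections. The commutant of $M$ is spanned by the operators $Q_b(1)e$ with $e\in\cA$.

Let $\mathsf S$ be the covariance of $Y$. If $a=1$, each $Y_s$ lies in the irreducible space of traceless self-adjoint matrices. If $a=2$, it lies in the irreducible off-diagonal space when $f^s$ is odd, and in the sum of the two inequivalent traceless diagonal corners when $f^s$ is even. In each of these irreducible spaces, of dimension $\asymp n^2$, the nonzero components of the $Y_s$ have squared norm $\asymp n^2$. They are also mutually orthogonal, including for the Hermitian product when $\F=\C$. By Schur's lemma the $Y_s$ are uncorrelated, and all nonzero eigenvalues of $\mathsf S$ are $\asymp1$. Let $\zeta$ be a standard Gaussian vector in the range of $\mathsf S$, and put $Z=\mathsf S^{1/2}\zeta$.

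A tensor $\tau\in\cW^{\otimes r}$ has $2r$ slots in $\cV$. Call it \emph{traceless} if its contraction with any element of $\cA$, in any two of these slots, vanishes. Write $F_\tau(Y)=\langle\tau,Y^{\otimes r}\rangle$.

\begin{lemma}[Comparison of moments]\label{lem:moments}
For traceless tensors $\tau_1,\dots,\tau_k$ of fixed orders,
\[
\E\prod_iF_{\tau_i}(Y)=\E\prod_iF_{\tau_i}(Z)+O(n^{-1/2})\prod_i|\tau_i|.
\]
\end{lemma}

\begin{proof}
Let $r$ be the sum of the orders, and fix labels $s_1,\dots,s_r$. The tensor
\[
\Xi=\E[Y_{s_1}\otimes\dots\otimes Y_{s_r}]-\E[Z_{s_1}\otimes\dots\otimes Z_{s_r}]
\]
is $G$-invariant. The scalar product of a diagram with $Y_{s_1}\otimes\dots\otimes Y_{s_r}$ is a product of traces $\tr(Y_seY_{s'}e'\cdots)$, with $e,e',\ldots\in\cA$, whose lengths add up to $r$. The same holds for $Z$.

A trace of length $1$ is $G$-invariant and centered, so it vanishes for $Y$. It also vanishes for $Z$, which has the same covariance. A trace of length $2$ is a constant of size $O(n^2)$ for $Y$. For $Z$ it has the same mean, and its fluctuations are $O(n)$ in every $L^t$. A trace of length $j\ge3$ is $O(n^{1+j/2})=O(n^{j-1/2})$ in every $L^t$ for both vectors, because $\|Z_s\|_{\rm op}=O(\sqrt n)$ in every $L^t$.

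Thus $\Xi$ has scalar product $O(n^{r-1/2})$ with every diagram. By the Gram estimate, it is a combination of diagrams with coefficients $O(n^{-1/2})$. The contraction of a diagram with $\tau_1\otimes\dots\otimes\tau_k$ vanishes if the diagram pairs two slots of one $\tau_i$. Otherwise it is at most $\prod|\tau_i|$, as one sees by contracting the tensors two at a time and using the Cauchy--Schwarz inequality.
\end{proof}

Let $\cT_r$ be the space of symmetric traceless tensors of order $r$ over the range of $\mathsf S$. An equivariant map on one factor $\cW$ is a combination of diagrams, so it preserves tracelessness. Hence any traceless $\tau$ can be projected onto $\cT_r$ without changing $F_\tau(Y)$ or $F_\tau(Z)$. Since $\mathsf S$ is also a combination of diagrams, its contraction with $\tau$ vanishes. So for $\tau\in\cT_r$ the variable $F_\tau(Z)$ lies in the $r$th Wiener chaos, and
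\[
\|F_\tau(Z)\|_2^2=r!\,\langle\tau,\mathsf S^{\otimes r}\tau\rangle\asymp|\tau|^2.
\]

Every polynomial of degree at most $k$ in $Y$ can be written as $F=\sum_{r\le k}F_{\tau_r}(Y)$ with $\tau_r\in\cT_r$. Indeed, the orthogonal complement of the traceless tensors is spanned by tensors with some $e\in\cA$ in two slots. Such a tensor produces either $\tr(Y_se)=0$ or entries of $Y_seY_{s'}$. These entries are affine in $Y$, because $Q_bQ_{b'}=\delta_{bb'}Q_b$. Induction on $k$ gives the claim.

For $n$ large, Lemma~\ref{lem:moments} shows that the decomposition is unique. We put
\[
\cJ F=\sum_rF_{\tau_r}(Z).
\]
By the same lemma, on polynomials of bounded degree $\cJ$ is a $(1+o(1))$-isometry of $L^2$, and all $L^t$ norms with $2\le t<\infty$ are comparable. If $F,F'$ have bounded degree and bounded norm, then
\begin{equation}\label{eq:mult}
\E\cJ F=\E F+o(1),\qquad\|\cJ(FF')-\cJ F\,\cJ F'\|_2=o(1).
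\end{equation}
To see the second estimate, expand the square and apply Lemma~\ref{lem:moments} to each term.

\begin{lemma}[Comparison of energies]\label{lem:energy}
Let $\Theta$ be the sum over the $r$ factors of $\cW^{\otimes r}$ of the operator $\operatorname{diag}(\theta_s)$. For $\tau\in\cT_r$,
\[
\|\cL F_\tau-F_{\Theta\tau}\|_2+\|\cL_0F_\tau-rF_\tau\|_2=O(|\tau|/n).
\]
Consequently, polynomials $F$ of bounded degree satisfy
\[
\lambda_\ell\,\E|\nabla_\zeta\cJ F|^2\le\langle\cL F,F\rangle+o(1)\|F\|_2^2.
\]
\end{lemma}

\begin{proof}
By the Leibniz rule, $\cL F_\tau-F_{\Theta\tau}$ is $-2a/\kappa$ times a sum of $\binom r2$ terms. In each term, two factors $Y$ are replaced by
\[
\omega=\sum_\alpha c_\alpha\sum_XXY\otimes XY,
\]
where $X$ runs over the basis of $\mathfrak g_\alpha$. We have $\omega(u)=u\cdot\omega(1)$, and $\omega(1)$ is $M$-invariant. The map $X\mapsto[X,Y]$ has norm $O(\sqrt n)$ and rank $O(n^2)$, so $|\omega|=O(n^2)$. Expand $\omega(1)$ in the diagrams of $M$. This writes $\omega(u)$ as a combination, with coefficients $O(n)$, of tensors $Q_b(u)e\otimes Q_{b'}(u)e'$ with permuted slots.

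Now $Q_b$ is a multiple of the identity plus a combination of the $Y_s$ with coefficients $O(n^{-1/2})$. All terms containing the identity are killed by $\tau$. What remains is $F_{\tau'}(Y)$, with $\tau'$ traceless and $|\tau'|=O(|\tau|)$. This proves the estimate for $\cL$, and the proof for $\cL_0$ is the same.

For the last assertion, Lemma~\ref{lem:moments} gives
\[
\langle\cL F,F\rangle=\sum_rr!\,\langle\Theta\tau_r,\mathsf S^{\otimes r}\tau_r\rangle+o(1)\|F\|_2^2.
\]
The operator $\Theta$ commutes with $\mathsf S^{\otimes r}$ and is at least $r(\lambda_\ell-o(1))$. It remains to recall that $\E|\nabla_\zeta\cJ F|^2=\sum_rr\|F_{\tau_r}(Z)\|_2^2$.
\end{proof}

\begin{proposition}[Transfer to Gaussian space]\label{prop:transfer}
There are $\eps_n\to0$ and linear maps $\cJ$ from $L^2(G/M)$ to the polynomials in $\zeta$ such that:
\begin{enumerate}
\item $\|\cJ g\|_2\le(1+\eps_n)\|g\|_2$ and $\lambda_\ell\,\E|\nabla_\zeta\cJ g|^2\le\langle\cL g,g\rangle+\eps_n\|g\|_2^2$;
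\item if $0\le g_n\le1$ and $\langle\cL g_n,g_n\rangle$ is bounded, then the bounded-Lipschitz distance between the laws of $g_n$ and $\cJ g_n$ tends to $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Pi_K$ be the spectral projection of $\cL_0$ on $[0,K]$. For fixed $K$ and large $n$, its range consists of polynomials in $Y$ of degree $O(K)$. To see this, apply Lemma~\ref{lem:casimir} to an irreducible component, which has an $M$-fixed vector. When $\F=\C$, each factor $U(n)$ of $G$ contains a circle of $M$ acting by scalars on $m\asymp n$ coordinates. Its weights on the component are $zm+O(K)$, which forces $z=0$. The functions in question are therefore sums of functions $\langle\tau,u\cdot\tau_0\rangle$, with $\tau_0$ an $M$-invariant tensor of order $O(K)$. Expanding $\tau_0$ in diagrams shows that they are polynomials in the $Q_b$. Conversely, polynomials of bounded degree lie in the range of $\Pi_K$ for a bounded $K$, since $\Omega=O(n)$ on each fixed tensor power of $\cV$.

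Extend $\cJ$ by setting $\cJ g=\cJ\Pi_{K_n}g$, where $K_n\to\infty$ so slowly that the preceding estimates still hold, with errors $o(1)$, on the range of $\Pi_{K_n}$. Since $\cL\ge0$ commutes with $\Pi_{K_n}$, assertion (i) follows.

For (ii), we drop the index $n$, and all bounds on norms refer to upper limits as $n\to\infty$. A \emph{polynomial} now means a sequence of polynomials of bounded degree and bounded $L^2$ norm.

\smallskip\noindent 1) \emph{For every polynomial $F'$ and every $\eps>0$, there is a polynomial $F$ such that $\|g-F\|_2+\|(g-F)F'\|_2\le\eps$.}

Let $g_t=e^{-t\cL_0}g$. Then $0\le g_t\le1$ and $\|g-g_t\|_4^4\le\|g-g_t\|_2^2\le Ct$. So it suffices to treat $g_t$ for a fixed small $t$. Take $F=\Pi_Kg_t$, so that $\|g_t-F\|_2\le e^{-tK}$. Decompose $\Pi_Kg=\sum_rF_r$, with $F_r=F_{\tau_r}(Y)$. Lemma~\ref{lem:moments} and Gaussian hypercontractivity give $\|F_r\|_2\le1$ and $\|F_r\|_4\le3^{r/2}$. By Lemma~\ref{lem:energy}, the polynomial $e^{-t\cL_0}F_r-e^{-tr}F_r$ tends to $0$ in $L^2$, hence in $L^4$. By interpolation, for $2<\rho<4$,
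\[
\|F\|_\rho\le\sum_{r\ge0}e^{-tr}3^{r(1-2/\rho)}.
\]
For $\rho$ close to $2$ this bound is finite, and it does not depend on $K$. Interpolating again, $\|g_t-F\|_{\rho'}\to0$ as $K\to\infty$ for $2<\rho'<\rho$. H\"older's inequality completes this step.

\smallskip\noindent 2) Call a sequence $g'$ \emph{approximable} if it is arbitrarily close in $L^2$ to polynomials. Given such a $g'$, choose a polynomial $F'$ with $\|g'-F'\|_2\le\eps$, and then $F$ as in Step~1. We get
\[
\|gg'-FF'\|_2\le2\eps,\qquad\|\cJ g\,\cJ g'-\cJ F\,\cJ F'\|_1=O(\eps).
\]
So $gg'$ is approximable, and \eqref{eq:mult} shows that $\cJ(gg')-\cJ g\,\cJ g'\to0$ in $L^1$. By induction, $\cJ(g^k)-(\cJ g)^k\to0$ in probability for every $k$.

\smallskip\noindent 3) Along a subsequence, let $g\to\xi$ and $\cJ g\to\xi'$ in law. Then $\cJ(g^k)\to(\xi')^k$ in law, and this sequence is bounded in $L^2$. Hence $\E(\xi')^k=\lim\E\cJ(g^k)=\E\xi^k$. Since $\xi$ is bounded, the two laws coincide.
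\end{proof}

\subsection{The lower bounds}\label{sec:lower}

\begin{proposition}[Energy bound]\label{prop:main}
Let $g_n$ be Lipschitz functions on the support of $\PP_n$, with values in a fixed compact interval, converging in law to $\xi$. Suppose that $\limsup\kappa^{-1}\E|\nabla g_n|^2\le\Lambda$. Then, for every continuous $\chi\ge0$,
\begin{equation}\label{eq:main}
\sqrt\lambda\int\chi(t)\,I_\gamma\big(\Pr(\xi>t)\big)\,dt\le\big(\Lambda\,\E\chi(\xi)^2\big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $0\le g_n\le1$. Fix a large $\ell$, and condition on $x\in\cG_n$. This affects neither $\xi$ nor the energy bound.

\smallskip\noindent 1) Let $\bar g(x,u)$ be the average of $g_n(um\cdot x)$ over $m\in M$. By Lemma~\ref{lem:casimir}, the spectral gap of $M$ is at least $cn\min w_b$. Derivatives along $\mathfrak g_0$ vanish, and the roots inside a block are at most $h+o(1)$. So \eqref{eq:grad} gives
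\begin{equation}\label{eq:average}
\|g_n-\bar g\|_2^2\le C\eta_\ell\Lambda+o(1),
\end{equation}
with $C$ absolute. By \eqref{eq:grad}, \eqref{eq:conduct} and Jensen's inequality,
\[
\E|\nabla_x\bar g|^2+\kappa\,\E_x\langle\cL\bar g,\bar g\rangle\le\kappa(\Lambda+o(1)).
\]

\smallskip\noindent 2) We claim that on $\cG_n$,
\begin{equation}\label{eq:hessian}
\sum_\alpha m_\alpha\frac{\alpha(v)^2}{\alpha(x)^2}\ge\kappa(\lambda_\ell-o(1))|v|^2\qquad(v\in\mathfrak a).
\end{equation}
Let $\hat v\in\R^N$ be the list attached to $v$ as $y$ is to $x$. It has mean zero and $|\hat v|^2=a|v|^2$. Write $b(i)$ for the block of $i$. Up to a term $O(|v|^2)$ coming from opposite indices, the left-hand side is at least
\[
(1-o(1))\frac\beta{2a}\sum_{i,j}c_{b(i)b(j)}(\hat v_i-\hat v_j)^2.
\]
This form splits orthogonally between vectors that are constant on blocks and vectors with mean zero on each block. On the first space the double sum is at least $N(\lambda_\ell-o(1))|\hat v|^2$. On the second it is at least $N(2/\eta_\ell-o(1))|\hat v|^2$. By \eqref{eq:discrete}, $2/\eta_\ell\ge\lambda_\ell$ for large $\ell$, and \eqref{eq:hessian} follows.

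\smallskip\noindent 3) Put $x'=\sqrt{\kappa\lambda_\ell}\,x$, and take $\zeta$ independent of $x$. The set $\cG_n$ and the function $V$ are convex. So by \eqref{eq:hessian}, the density of $(x',\zeta)$ is a log-concave function times $\exp(-(1-o(1))|\cdot|^2/2)$. By the Bakry--Ledoux theorem \cite{BL}, its isoperimetric profile is at least $(1-o(1))I_\gamma$.

Let $\tilde g(x',\zeta)$ be $\cJ\bar g(x,\cdot)$ truncated to $[0,1]$. The map $\cJ$ is linear and does not depend on $x$, so it commutes with $\nabla_x$. Step~1 and Proposition~\ref{prop:transfer}(i) give $\E|\nabla\tilde g|^2\le\Lambda/\lambda_\ell+o(1)$. The coarea and Cauchy--Schwarz inequalities then yield
\[
(1-o(1))\int\chi(t)I_\gamma\big(\Pr(\tilde g>t)\big)\,dt\le\E\,\chi(\tilde g)|\nabla\tilde g|\le\Big(\frac\Lambda{\lambda_\ell}+o(1)\Big)^{1/2}\big(\E\chi(\tilde g)^2\big)^{1/2}.
\]
Proposition~\ref{prop:transfer}(ii) holds for arbitrary sequences, hence uniformly over the $x$ for which $\langle\cL\bar g,\bar g\rangle\le K$. The other $x$ have probability at most $(\Lambda+o(1))/K$. Thus $\tilde g$ and $\bar g$ have the same limit laws. Both sides of \eqref{eq:main} are continuous under weak convergence of laws on $[0,1]$. Let $n\to\infty$ and then $\ell\to\infty$, using \eqref{eq:average} and \eqref{eq:discrete}.
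\end{proof}

We use two known facts about a log-concave measure. First, its profile is concave on $(0,1)$ and symmetric about $1/2$ \cite[Section~6]{Milman}. Second, its Neumann heat semigroup $H_t$ satisfies, for Lipschitz $f$ with values in $[0,1]$,
\begin{equation}\label{eq:heat}
I_\gamma(H_tf)\le H_t\big(I_\gamma(f)+\sqrt{2t}\,|\nabla f|\big),\qquad\sqrt{2t}\,|\nabla H_tf|\le I_\gamma(H_tf).
\end{equation}
These inequalities are due to Bakry and Ledoux \cite{BL}. They hold without smoothness assumptions, since a log-concave measure on its support is an $\mathrm{RCD}(0,\infty)$ space; see \cite{AM,DM}.

\begin{corollary}[Lower bounds]\label{cor:lower}
If $v_n\to v\in(0,1)$, then $\liminf I_{\PP_n}(v_n)/\sqrt\kappa\ge\sqrt\lambda\,I_\gamma(v)$. Moreover $\liminf\lambda_1(\PP_n)/\kappa\ge\lambda$.
\end{corollary}

\begin{proof}
Consider sets $A_n$ with $\PP_n(A_n)\to v$ and $\PP_n^+(A_n)/\sqrt\kappa\to\pi_0<\infty$. For suitable small $\eps$, depending on $n$, the function $f=(1-\dist(\cdot,A_n)/\eps)_+$ satisfies
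\[
\E f\to v,\qquad\E I_\gamma(f)\to0,\qquad\E|\nabla f|\le\sqrt\kappa\,(\pi_0+o(1)).
\]
Fix $s>0$ and put $\psi_n=H_tf$ with $2t=s^2/\kappa$. Along a subsequence, $\psi_n$ converges in law to some $\xi_s$. By \eqref{eq:heat},
\[
\E\xi_s=v,\qquad\E I_\gamma(\xi_s)\le s\pi_0,\qquad|\nabla\psi_n|\le\frac{\sqrt\kappa}sI_\gamma(\psi_n).
\]
Let $\Psi(r)=\int_0^rI_\gamma^{-1/2}$, which is bounded on $[0,1]$. Apply Proposition~\ref{prop:main} to $g_n=\Psi(\psi_n)$, with $\chi=I_\gamma^{1/2}\circ\Psi^{-1}$. Since $|\nabla g_n|^2\le\kappa I_\gamma(\psi_n)/s^2$, we may take $\Lambda=\pi_0/s$. This gives
\[
\sqrt\lambda\int_0^1I_\gamma\big(\Pr(\xi_s>r)\big)\,dr\le\pi_0.
\]
As $s\to0$, $\xi_s$ tends to a Bernoulli variable of mean $v$. Hence $\sqrt\lambda\,I_\gamma(v)\le\pi_0$.

For the gap, fix $\eps\in(0,1/2)$. Write a Lipschitz function as $g=g'+g''$, where $g'$ is $g$ truncated at its quantiles of orders $\eps$ and $1-\eps$. The nontrivial level sets of $g'$ have measure in $[\eps,1-\eps]$, where $I_{\PP_n}\ge(1-o(1))\sqrt{\kappa\lambda}\,I_\gamma$. Rearranging $g'$ as a monotone function of one Gaussian variable (the P\'olya--Szeg\H o principle) and using the Gaussian Poincar\'e inequality, we get
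\[
\Var g'\le\frac{1+o(1)}{\kappa\lambda}\,\E|\nabla g|^2.
\]
The positive and negative parts of $g''$ live on sets of measure at most $\eps$. By concavity, $I_{\PP_n}(v)\ge vI_{\PP_n}(\eps)/\eps$ for $v\le\eps$. The coarea inequality, applied to the squares of these two parts, gives $\|g''\|_2\le2\eps\|\nabla g\|_2/I_{\PP_n}(\eps)$. Therefore
\[
\limsup\sqrt{\kappa\lambda/\lambda_1(\PP_n)}\le1+2\eps/I_\gamma(\eps),
\]
and the right-hand side tends to $1$ as $\eps\to0$.
\end{proof}

\subsection{The optimal cuts}\label{sec:cuts}

\begin{lemma}[Test functions]\label{lem:test}
Let $f$ be bounded and Lipschitz on $\R$, odd if $a=2$, with $\Var_\mu f=1$. Let $\varphi=\sqrt\kappa\,\langle A,f(T)\rangle$. Uniformly over unit vectors $A\in E$, the variable $\varphi$ converges in law to $\mathcal N(0,1)$, and
\[
\Var\varphi\to1,\qquad\E|\nabla\varphi|^2\le\kappa(\cE_\mu(f)+o(1)).
\]
\end{lemma}

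\begin{proof}
We have $\varphi=\sqrt\kappa\,\langle u^{-1}\cdot A,f(x)\rangle$, and $u^{-1}\cdot A$ is centered with covariance $\mathrm{Id}_E/d$. So the conditional variance $s(x)^2$ of $\varphi$ given $x$ is bounded, and tends to $1$ uniformly on $\cG_n$. By \eqref{eq:grad},
\[
\E|\nabla\varphi|^2\le\frac\kappa d\,\E\Big[\sum_if'(x_i)^2+\sum_\alpha m_\alpha\frac{\alpha(f(x))^2}{\alpha(x)^2}\Big]=\kappa(\cE_\mu(f)+o(1)),
\]
because the difference quotient of $f$ is bounded and $\mu$ has no atoms.

For the limit law we use the argument of \cite{Meckes} for eigenfunctions. Given $x$, the function $\varphi$ on $G$ is an eigenfunction of $\Omega$, with eigenvalue $\omega_n\asymp n$. Put $\Gamma=|\nabla_G\varphi|^2/\omega_n$, which has mean $s(x)^2$. The inequality $|X\cdot T|\le2|X|\,\|T\|_{\rm op}$ shows that the first and second derivatives of $\varphi$ along unit vectors of $\mathfrak g$ are $O(\sqrt n)$. Thus $\Gamma$ is $O(1)$-Lipschitz on $G$, and Lemma~\ref{lem:casimir} gives $\Var\Gamma=O(1/n)$. Integrating by parts on $G$,
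\[
\frac d{dt}\E_ue^{it\varphi}=-t\,\E_u\Gamma e^{it\varphi}=-t\,s(x)^2\,\E_ue^{it\varphi}+O(|t|n^{-1/2}).
\]
So the characteristic function of $\varphi$ tends to $e^{-t^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:profile} and~\ref{thm:gap}]
By Lemma~\ref{lem:discrete}(iii), there is a minimizing sequence $(f_n)$ for $\lambda$ consisting of nondecreasing Lipschitz functions of variance $1$, odd if $a=2$. Let it vary slowly enough with $n$. Lemma~\ref{lem:test} then gives $\varphi_n\to\mathcal N(0,1)$, $\Var\varphi_n\to1$ and $\E|\nabla\varphi_n|^2\le\kappa(\lambda+o(1))$. Together with Corollaries~\ref{cor:lower} and~\ref{cor:rigid}, this proves Theorem~\ref{thm:gap}(i).

Put $\pi_n(t)=\PP_n^+\{\varphi_n>t\}/\sqrt{\kappa\lambda}$. The coarea inequality gives $\int\pi_n\le1+o(1)$, while Corollary~\ref{cor:lower} gives $\liminf\pi_n(t)\ge\Phi'(t)$ for every $t$. By Scheff\'e's argument, $\pi_n\to\Phi'$ in $L^1$. This is (ii).

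Along a subsequence, $\pi_n\to\Phi'$ almost everywhere. So the concave functions $I_{\PP_n}/\sqrt{\kappa\lambda}$ converge to $I_\gamma$ on a dense set. They are symmetric and nondecreasing on $[0,1/2]$, so the convergence is uniform. This proves Theorem~\ref{thm:profile}.

For (iii), apply Lemma~\ref{lem:test} to a function which is linear near $\Sigma$. All normalized one-dimensional marginals of $\PP_n$ converge to $\mathcal N(0,1)$. They are log-concave, so their densities converge locally uniformly. Hence $\PP_n^+(H_n)\sim I_\gamma(v)/\sigma(\PP_n)$, which gives the stated limit.

The case of equality is Biane's characterization of the semicircle law \cite{Biane}. If $R(\mu)=1$, the function $f(x)=x$ is a minimizer. Its Euler--Lagrange equation, tested on monomials, is the Catalan recursion for the moments of $\mu$. The converse follows by applying (i) to a Gaussian measure.
\end{proof}

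\subsection{The self-adjoint Schatten balls}

\begin{proof}[Proof of Theorem~\ref{thm:sa}]
Here $\kappa=\beta n/2$ and $\mathfrak a=\R^n$. Write $\mathcal Q(g)$ for the numerator in the definition of $\lambda_p'$, and put $\lambda_*=\min\{\lambda(\mu_p),\lambda_p'\}$.

\smallskip\noindent 1) Let $\varrho$ be the gauge of the ball, so that $\kappa\tr V_p(T)=d\varrho^p/p$. Put $\eps=n^{-1/2}$, and introduce the measures
\[
\PP_n'\propto e^{-(1-\eps)d\varrho^p/p}\,\mathbf 1_{\{\varrho\le1\}}\,dT,\qquad\PP_n''\propto e^{-d\varrho^p/p}\,dT.
\]
Under $\PP_n$, $\PP_n'$ and $\PP_n''$, the matrix $T/\varrho$ has the same law and is independent of $\varrho$. Under the first two, the density of $\varrho$ has logarithmic derivative at least $\eps d-1$ on $(0,1)$, so $\E(1-\varrho)=O(n^{-3/2})$. Under the third, $\varrho\to1$ in $L^2$ and $L_T\to\mu_p$ \cite[Section~4.1]{DFGZ}. Hence $L_T\to\mu_p$ and $\tr T/n\to0$ in probability under all three. Corollary~\ref{cor:rigid}, applied to the traceless part of $T$, shows that sets of the form $\cG_n$ again have probability tending to $1$. In particular, $\PP_n$ and $\PP_n'$ can be coupled at distance $O(1/n)=o(\kappa^{-1/2})$ in probability.

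\smallskip\noindent 2) The proof of Proposition~\ref{prop:main} used the trace condition only in \eqref{eq:hessian}. Under $\PP_n'$, the Hessian has the additional term $(1-\eps)\kappa\sum V_p''(x_i)v_i^2$. The same splitting into blocks shows that the total Hessian is at least $\kappa(\min\{\lambda_{p,\ell}',2/\eta_\ell\}-o(1))$ on all of $\R^n$, where
\[
\lambda_{p,\ell}'=\min\Big\{\cE_\ell(f)+\sum_bw_bf_b^2\inf_{\Sigma_b}V_p'':\ \sum_bw_bf_b^2=1\Big\}.
\]
We have $\liminf_\ell\lambda_{p,\ell}'\ge\lambda_p'$. Indeed, by Lemma~\ref{lem:discrete}(ii) and Fatou's lemma, the minimizers have a limit point $f$ of norm $1$ with $\mathcal Q(f)\le\liminf\lambda_{p,\ell}'$. Truncate its Lipschitz approximants at a large height, which does not increase $\cE_{\mu_p}$. As $V_p''\in L^1(\mu_p)$, dominated convergence gives $\lambda_p'\le\mathcal Q(f)$.

So Proposition~\ref{prop:main} holds for $\PP_n'$, with $\lambda_*$ in place of $\lambda$. The functions $\psi_n$ in the proof of Corollary~\ref{cor:lower} are $O(\sqrt\kappa)$-Lipschitz on the ball. By Step~1 they have the same limit law under $\PP_n$ and $\PP_n'$. That proof uses only this limit law and the pointwise bound on $|\nabla\psi_n|$. Therefore Corollary~\ref{cor:lower} holds for $\PP_n$ with $\lambda_*$.

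If $\lambda_*=\lambda(\mu_p)$, the argument of Section~\ref{sec:cuts}, with $A$ traceless, finishes the proof.

\smallskip\noindent 3) Suppose that $\lambda_p'<\lambda(\mu_p)$. The form $\mathcal Q$ splits by parity, and odd functions have quotient at least $\lambda(\mu_p)$. So $\lambda_p'$ is approached by even functions $g$ with $\int g^2d\mu_p=1$. The density of $\mu_p$ is bounded, and a point has zero capacity for $H^{1/2}(\R)$. Using logarithmic cutoffs, we may thus take $g$ smooth and compactly supported in $\R\setminus\{0\}$.

Put $\varphi(T)=\sum_ig\big(q((i-\frac12)/n)\big)x_i$. This function is odd and positively homogeneous of degree $1$. By the Hoffman--Wielandt inequality it is $(1+o(1))\sqrt n$-Lipschitz. Let $e^{-U}$ be the density of $x$ under $\PP_n''$. The vector field $\mathbf g=(g(x_i))_i$ is tangent to the walls of the chamber. Put $\mathbf s=\langle\nabla U,\mathbf g\rangle-\operatorname{div}\mathbf g$. Integration by parts under $\PP_n''$ gives $\E\,\varphi\mathbf s=\E\langle\nabla\varphi,\mathbf g\rangle\sim n$ and
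\[
\E\,\mathbf s^2=\E\Big[\kappa\sum_i(V_p''g^2)(x_i)+\beta\sum_{i<j}\Big(\frac{g(x_i)-g(x_j)}{x_i-x_j}\Big)^2+\sum_ig'(x_i)^2\Big]\sim n\kappa\,\mathcal Q(g).
\]
By the Cauchy--Schwarz inequality, $\E\varphi^2\ge(1-o(1))\,n/(\kappa\mathcal Q(g))$. By homogeneity the same bound holds under $\PP_n$.

Letting $g$ vary slowly and normalizing, we obtain centered functions $\varphi_n$ of variance $1$ that are $(1+o(1))\sqrt{\kappa\lambda_*}$-Lipschitz. Thus $\lambda_1(\PP_n)\sim\kappa\lambda_*$. The law of $\varphi_n$ is log-concave, since $\varphi_n$ is linear in $x$. So any limit law is centered with variance $1$. By the lower bound on the profile, it is also a $1$-Lipschitz image of $\mathcal N(0,1)$, and therefore equals $\mathcal N(0,1)$. The coarea argument of Section~\ref{sec:cuts} now gives the limit of the profile.
\end{proof}

\section{Properties of the limiting measures}\label{sec:properties}

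\subsection{Approximation of the free spectral gap}

We use the notation introduced at the start of Section~\ref{sec:asymptotics}.

\begin{lemma}[Discretization]\label{lem:discrete}
Let $\mu$ be a probability on a compact interval $\Sigma$ satisfying \eqref{eq:regular}.
\begin{enumerate}
\item The measure $\mu$ has no atoms, and $\eta_\ell\to0$.
\item Let $f_\ell$ be step functions with $\|f_\ell\|_{L^2(\mu)}$ and $\cE_\ell(f_\ell)$ bounded. A subsequence converges in $L^2(\mu)$ to a function $f$ with $\cE_\mu(f)\le\liminf\cE_\ell(f_\ell)$. Moreover, $f$ is a limit of Lipschitz functions for the norm $(\|\cdot\|_2^2+\cE_\mu)^{1/2}$.
\item We have $\lambda_\ell\to\lambda(\mu)$. The infimum defining $\lambda(\mu)$ may be restricted to nondecreasing functions, which can be taken odd if $\mu$ is symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For intervals $J\subset J'\subset\Sigma$, \eqref{eq:regular} gives $\mu(J)\ge c(|J|/|J'|)^2\mu(J')$. In particular, adjacent intervals of equal length have comparable masses, and $\mu(J)\ge c|J|^2$. An atom would force infinitely many disjoint dyadic intervals next to it to have mass bounded below, which is impossible.

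On one side of $\Sigma_b$ there are at least $c\log\ell$ essentially disjoint subintervals of $\Sigma$ whose length and distance to $\Sigma_b$ both equal $2^jh$, for $j=0,1,\ldots$ Each contributes at least $ch^2$ to \eqref{eq:regular} with $J=\Sigma_b$. So $w_b\ge ch^2\log\ell$.

(ii) Let $F_\ell$ interpolate the values $f_b$ of $f_\ell$ linearly between the midpoints of the $\Sigma_b$, and be constant beyond the extreme midpoints. Put $e_b=\max|f_{b\pm1}-f_b|$. Then $|F_\ell-f_\ell|\le e_b$ and $|F_\ell'|\le e_b/h$ on $\Sigma_b$. Comparability of adjacent masses and \eqref{eq:regular} give
\[
\sum_b\frac{w_b^2e_b^2}{h^2}\le C\cE_\ell(f_\ell),\qquad\sum_{b'}w_{b'}c_{bb'}\le\frac{Cw_b}{h^2}.
\]
On $\Sigma_b\times\Sigma_{b'}$, the squared difference quotient of $F_\ell$ is at most $Cc_{bb'}((f_b-f_{b'})^2+e_b^2+e_{b'}^2)$. Therefore
\[
\cE_\mu(F_\ell)\le C\cE_\ell(f_\ell),\qquad\|F_\ell-f_\ell\|_2^2\le C\eta_\ell\,\cE_\ell(f_\ell).
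\]
Any function $F$ is within $(\eta_k\cE_\mu(F))^{1/2}$, in $L^2(\mu)$, of its averages over the partition into $k$ intervals. So $(F_\ell)$ is precompact in $L^2(\mu)$. Along a subsequence realizing the lower limit, $F_\ell$ and $f_\ell$ converge to some $f$, in $L^2$ and almost everywhere. Fatou's lemma bounds $\cE_\mu(f)$. The difference quotients of $F_\ell$ converge weakly in $L^2(\mu\otimes\mu)$ to that of $f$. By Mazur's lemma, convex combinations of the $F_\ell$ converge to $f$ in the stated norm.

(iii) Sampling a Lipschitz function at the midpoints gives $\limsup\lambda_\ell\le\lambda(\mu)$. Applying (ii) to normalized minimizers gives $\liminf\lambda_\ell\ge\lambda(\mu)$.

The form $\cE_\ell$ is the Dirichlet form of the Markov chain with rates $2w_{b'}c_{bb'}$. As $c_{bb'}$ decreases with $|b-b'|$, this chain is stochastically monotone, so its semigroup preserves nondecreasing functions. These span all functions, so some centered nondecreasing function has a nonzero component in the eigenspace of $\lambda_\ell$. Running the semigroup for a long time shows that this component is nondecreasing. If $\mu$ is symmetric, its odd part is also a nonzero nondecreasing minimizer. Interpolation and convex combinations preserve both properties.
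\end{proof}

\subsection{Some explicit computations}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
For $B(S_p^n)$, suitably scaled, $L_T$ converges to $\mu_p$; see \cite{KPT} and \cite[Section~4.2]{DFGZ}. No scaling is needed when $p=\infty$. For $\mathcal D_n$, the eigenvalues form a Laguerre ensemble divided by its sum. So the spectrum of $nT$ converges to the Marchenko--Pastur law on $[0,4]$, which has variance $1$. By Theorem~\ref{thm:gap}, it remains to evaluate $R$, which is invariant under affine maps.

(i) The moments of $\mu_p$ are $m_{2k}=\binom{2k}k4^{-k}p/(p+2k)$. The semicircle relation $m_4=2m_2^2$ holds only for $p=2$, and $\mu_2$ is a semicircle law. For $p=1$ and $f(x)=x+4x^3$, we have $\Var\mu_1=1/6$, $\Var_{\mu_1}f=311/210$ and $\cE_{\mu_1}(f)=37/5$. Hence $R(\mu_1)\ge311/259>6/5$.

(ii) It suffices to consider odd polynomials. Write $f=\sum_kc_k\mathsf T_{2k+1}$ in terms of Chebyshev polynomials. We have
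\[
\frac{\mathsf T_{2k+1}(\cos s)-\mathsf T_{2k+1}(\cos t)}{\cos s-\cos t}=\sum_{\substack{|j|+|j'|\le2k\\j+j'\text{ even}}}e^{i(js+j't)}.
\]
Put $b_m=(-1)^m\sum_{k\ge m}c_k$. Parseval's identity gives
\begin{equation}\label{eq:jacobi}
R=\sup_b\frac{\sum_{m\ge0}(b_m+b_{m+1})^2}{\sum_{m\ge0}\nu_mb_m^2},
\end{equation}
with $\nu_0=1$ and $\nu_m=8m$ for $m\ge1$. Since $\nu_m\to\infty$, this is the top eigenvalue of a compact operator. It is the largest $R$ for which the system
\[
(R\nu_0-1)b_0=b_1,\qquad(R\nu_m-2)b_m=b_{m-1}+b_{m+1}\quad(m\ge1)
\]
has a nonzero solution with $\sum\nu_mb_m^2<\infty$. The recurrence has at most one decaying solution up to a factor, because its Wronskian is constant. By the identity $J_{\nu-1}(z)+J_{\nu+1}(z)=(2\nu/z)J_\nu(z)$, this solution is $b_m=J_{m-z}(z)$ with $z=1/(4R)$. The condition at $m=0$ is the stated equation. The gap is equivalent to $\kappa/(R\Var\mu_\infty)=8z\beta n$.

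(iii) Normalize the Marchenko--Pastur law to have density $(2\pi)^{-1}\sqrt{(2+x)/(2-x)}$ on $[-2,2]$. Its orthonormal polynomials satisfy $\mathsf V_0=1$, $\mathsf V_1=x-1$ and $\mathsf V_{k+1}=x\mathsf V_k-\mathsf V_{k-1}$. By induction,
\[
\frac{\mathsf V_k(x)-\mathsf V_k(y)}{x-y}=\sum_{i+j<k}\mathsf V_i(x)\mathsf V_j(y).
\]
For $f=\sum c_k\mathsf V_k$, put $b_m=(-1)^m\sum_{k>m}c_k$. We obtain \eqref{eq:jacobi} with $\nu_m=m+1$. The decaying solution is now $b_m=J_{m+1-z}(z)$ with $z=2/R$, and the condition at $m=0$ becomes $J_{-z}(z)+J_{1-z}(z)=0$. Undoing the dilation by $n$, the gap is equivalent to $n^2\kappa/R=z\beta n^3/4$.
\end{proof}

\end{document}
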